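# Refraction of bistable fronts in a two-patch habitat: Snell's law, surface waves and classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study fronts in a plane made of two bistable half-planes, coupled by density and flux conditions or by a non-blocking layer. There is a critical speed $c_\Sigma$, at least as large as both bulk speeds, below which no front travels along the interface. Above it, the fronts are completely classified by the planar waves that they receive from infinity, and a single incident wave is refracted according to Snell's law. When $c_\Sigma$ exceeds the bulk speeds, the only front of speed $c_\Sigma$ is a surface wave, which receives nothing and radiates into both patches. It attracts the invading solutions with compactly supported data, with no logarithmic delay. We also find the spreading set in every dimension. At a sharp interface, surface waves do not exist if the diffusivities are equal, whereas they can be arbitrarily faster than the bulk fronts otherwise.

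*Mathematics Subject Classification:* 35K57; 35C07; 35B08; 35B40.

*Key words:* Reaction-diffusion equations; Transition fronts; Bistable reactions; Interface conditions; Refraction.

## 1 Introduction

### 1.1 The model

We ask how an invasion crosses, or runs along, the boundary between two habitats. Write $X=(x,y)\in\mathbb R\times\mathbb R^{N-1}$, with $N=2$ unless otherwise stated, and consider

$$
\begin{cases}
u_t=d_1\Delta u+f_1(u),&x<0,\\
u_t=d_2\Delta u+f_2(u),&x>0,\\
u(t,0^-,y)=u(t,0^+,y),\quad u_x(t,0^-,y)=\sigma u_x(t,0^+,y).
\end{cases}\tag{1.1}
$$

Here $d_1,d_2,\sigma>0$. The interface conditions are those of Maciel and Lutscher [18], in the rescaled form of [12, 15], and $\sigma$ encodes the preference of individuals for one habitat. The reactions $f_i\in C^2([0,\infty))$ model a strong Allee effect: for some $0<\theta_i<K_i$,

$$
\begin{gathered}
f_i<0\text{ in }(0,\theta_i)\cup(K_i,\infty),\qquad f_i>0\text{ in }(\theta_i,K_i),\qquad \int_0^{K_i}f_i>0,\\
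f_i(0)=0,\qquad f_i'(0)<0<f_i'(\theta_i),\qquad f_i'(K_i)<0.
\end{gathered}\tag{1.2}
$$

The patches may also be separated by a road or by further strips. We therefore work with

$$
u_t=\mathcal Lu+f(x,u),\qquad \mathcal Lu:=d(x)\big(a(x)^{-1}(a(x)u_x)_x+\Delta_yu\big).\tag{1.3}
$$

The functions $d$ and $a$ are piecewise smooth and bounded away from zero. The function $f$ is piecewise smooth in $x$ and $C^2$ in $u$, with $f(x,0)=0$. For some $L\ge0$, the triple $(d,a,f)$ equals $(d_1,1,f_1)$ in patch 1, $\{x<-L\}$, and $(d_2,\sigma,f_2)$ in patch 2, $\{x>L\}$. Problem (1.1) is the case $L=0$.

### 1.2 Traveling fronts and transition fronts in homogeneous and patchy media

For homogeneous bistable equations, planar fronts and spreading go back to [2, 8]. Curved fronts in the plane were constructed in [13, 19] and classified in [14]. Curved fronts in periodic media were obtained in [10]. The notion of transition front [3] covers all these examples.

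Hamel and Zhang [15] constructed a transition front for the one-dimensional version of (1.1) with KPP reactions, under conditions on the parameters. They asked which other fronts exist and how to classify them. For the homogeneous KPP equation, the related Hamel–Nadirashvili conjecture has since been proved [11]. Bistable patches, junctions and heterogeneities have been studied in one dimension [9, 12, 16, 23], where the main issue is blocking.

In the plane a front can meet the interface obliquely, and refraction of chemical waves has been observed experimentally [22]. The closest rigorous results that we know concern KPP reactions. They treat two half-spaces [4, 7, 20] or a line of fast diffusion [6], and rest on the linearization at $0$. In particular, Berestycki, Rossi and Tellini [7] found that the speed along an interface with exchange conditions can exceed both KPP speeds. For bistable patches the linearization does not determine any speed. To our knowledge, the existence of refracted fronts and the spreading speed along the interface had not been established in that case.

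We settle both points and answer the classification question for the fronts that travel along the interface, except at grazing speed.

## 2 The main results

### 2.1 What is known about each patch

The homogeneous equation

$$u_t=d_i\Delta u+f_i(u)\quad\text{in }\mathbb R^N\tag{2.1}$$

has a unique speed $c_i>0$ for which $d_i\Phi_i''+c_i\Phi_i'+f_i(\Phi_i)=0$ has a solution decreasing from $K_i$ to $0$ [8]. We set $\bar c:=\max(c_1,c_2)$.

Equation (2.1) also has a continuous, compactly supported, stationary subsolution $0\le\chi_i<K_i$ such that the solution with datum $\chi_i$ tends to $K_i$ uniformly in $\{|X|\le c't\}$ for every $c'<c_i$ [2].

For $c>c_i$, put

$$
m_i:=\sqrt{c^2/c_i^2-1},\qquad w_i:=m_ic_i,\qquad \Phi_i^\pm(x,y):=\Phi_i\Big(\frac{c_i}{c}(y\mp m_ix)\Big).
$$

We will use the classification of Hamel, Monneau and Roquejoffre.

**Theorem 2.1** ([13, 14, 19]). *Let $c>c_i$ and let $0<U<K_i$ solve $d_i\Delta U+cU_y+f_i(U)=0$ in $\mathbb R^2$. Assume that, for some Lipschitz function $g$, $U\to K_i$ as $y-g(x)\to-\infty$ and $U\to0$ as $y-g(x)\to+\infty$. Then $U$ is a translate of $\Phi_i^+$, of $\Phi_i^-$, or of a V-shaped front $\mathcal V_i$ depending only on $c$. Moreover, $\mathcal V_i-\max(\Phi_i^+,\Phi_i^-)\to0$ as $|x|\to\infty$, uniformly in $y$.*

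### 2.2 Some notations and the notion of front

A steady state $Q=Q(x)$ of (1.3) is called *unstable* if the principal Dirichlet eigenvalue of $\mathcal L+f_u(x,Q)$ on some bounded interval is positive. Throughout, we assume that the interface does not block invasions, in the following sense.

**(H)** *There is a positive steady state $P=P(x)$ with $P(-\infty)=K_1$ and $P(+\infty)=K_2$, such that $\sup_xf_u(x,0)<0$ and $\sup_xf_u(x,P(x))<0$. Every steady state $Q(x)$ between $0$ and $P$, other than these two, is unstable.*

For (1.1) there is an explicit sufficient condition. Let $F_i(v):=\int_0^vf_i$, $\alpha_1:=1/d_1$ and $\alpha_2:=\sigma^2/d_2$.

**Proposition 2.2.** *Problem (1.1) satisfies* (H) *if $f_1'$ and $f_2'$ are negative on the closed interval with endpoints $K_1,K_2$, and*

$$
\alpha_i\big(F_i(K_i)-F_i(v)\big)+\alpha_jF_j(v)>0\quad\text{for }\{i,j\}=\{1,2\},\ \ 0<v<\min(K_1,K_2).\tag{2.2}
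$$

*In particular, the equations (2.1) satisfy* (H).

The first condition is automatic when $K_1=K_2$. The second one excludes monotone steady states connecting $K_i$ to $0$.

All solutions below take values in $[0,P]$. We fix $\eta,\beta>0$ with $2\eta<\inf P$ and

$$f_u(x,v)\le-\beta\quad\text{for }v\in[0,\eta]\cup[P(x)-\eta,P(x)],\tag{2.3}$$

and we normalize $\Phi_i(0)=\eta$.

**Definition 2.3.** A *front of speed $c\in\mathbb R$* is a solution $U(x,y-ct)$ of (1.3) in the plane, that is,

$$\mathcal LU+cU_y+f(x,U)=0,\tag{2.4}$$

such that $U_y\le0$, $U(x,-\infty)=P(x)$ and $U(x,+\infty)=0$ for each $x$. Its *level curve* $g$ is defined by $U(x,g(x))=\eta$.

These are exactly the transition fronts whose interface is a graph moving at constant speed parallel to the patch boundary.

**Proposition 2.4.** *An entire solution $u$ in the plane is a front of speed $c$ if and only if, for some function $g$,*

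$$
u-P\to0\ \text{ as }y-ct-g(x)\to-\infty,\qquad u\to0\ \text{ as }y-ct-g(x)\to+\infty,\tag{2.5}
$$

*uniformly in $(t,x)$.*

A front of speed $c>\bar c$ is called *incident* (sign $+$) or *emitted* (sign $-$) in patch $i$ if, for some $b\in\mathbb R$ and $\gamma>0$,

$$U(x,y)=\Phi_i^\pm(|x|,y-b)+O(e^{-\gamma|x|})\quad\text{in patch }i,\text{ uniformly in }y.\tag{2.6}$$

The planar wave in (2.6) moves towards the interface in the first case, and away from it in the second. We put $b_i(U):=b$ if $U$ is incident in patch $i$, and $b_i(U):=-\infty$ if it is emitted there.

### 2.3 The main results

**Theorem 2.5.** *There is a speed $c_\Sigma\in[\bar c,\infty)$ with the following properties.*

1. *Fronts of speed $c$ exist if and only if $c\ge c_\Sigma$.*
2. *Every front of speed $c>\bar c$ is either incident or emitted in each patch.*
3. *For $c>c_\Sigma$, the map $U\mapsto(b_1(U),b_2(U))$ is an order-preserving bijection from the set of fronts of speed $c$ onto $[-\infty,\infty)^2\setminus\{(-\infty,-\infty)\}$.*
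4. *If $c_\Sigma>\bar c$, the front $W$ of speed $c_\Sigma$ is unique up to translation in $y$, and it is emitted in both patches.*
5. *If $c_1<c<c_\Sigma$, no entire solution satisfies $u(t,x,y)-\Phi_1^+(|x|,y-ct)\to0$ as $x\to-\infty$, uniformly in $(t,y)$. The same holds with the patches exchanged.*

Thus, up to translation, the fronts of a given speed $c>c_\Sigma$ are two refracted fronts and a one-parameter family of V-shaped fronts. If $\varphi_i$ is the angle between the direction of the planar wave in patch $i$ and the normal to the interface, then

$$\frac{\sin\varphi_1}{c_1}=\frac{\sin\varphi_2}{c_2}=\frac1c .$$

This is Snell's law. An oblique wave arriving from patch 1 has a unique refracted front when $\sin\varphi_1<c_1/c_\Sigma$. Beyond that angle it cannot be continued as an entire solution. We call $W$ the *surface wave*. When it exists, the critical angle is smaller than geometric optics predicts.

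The same speed governs the Cauchy problem. Let $H_1:=\{x\le0\}$ and $H_2:=\{x\ge0\}$. Let $\mathcal W_i$ be the convex hull of the half-ball $\overline{B_{c_i}}\cap H_i$ and the disc $\{x=0,\ |y|\le c_\Sigma\}$, and put $\mathcal W:=\mathcal W_1\cup\mathcal W_2$.

**Theorem 2.6.** *Let $N\ge2$. Let $u$ solve (1.3) with a continuous compactly supported datum $0\le u_0<P$, and assume that $u(t,\cdot)\to P$ locally uniformly. Then the following holds as $t\to\infty$.*

1. *$\sup_{t\mathcal K}|u(t,\cdot)-P|\to0$ for every compact $\mathcal K$ in the interior of $\mathcal W$, and $\sup_{t\mathcal K}u(t,\cdot)\to0$ for every closed $\mathcal K$ disjoint from $\mathcal W$.*
2. *If $N=2$ and $c_\Sigma>\bar c$, there is $b\in\mathbb R$ such that $u(t,x,y+c_\Sigma t)\to W(x,y+b)$ locally uniformly.*

The convergence to $P$ holds as soon as $u_0$ is close enough to $P$ on a large ball (Lemma 3.3). Finally, both $c_\Sigma=\bar c$ and $c_\Sigma>\bar c$ occur at a sharp interface.

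**Theorem 2.7.** *Consider (1.1).*

1. *If* (H) *holds and $d_1=d_2$, then $c_\Sigma=\bar c$.*
2. *For any $\sigma>0$ and $A>1$, there are patches satisfying (1.2) and* (H) *with $c_1=c_2$ and $c_\Sigma>Ac_1$.*

Let us comment on the proofs. No explicit ansatz is available near the interface. We define $c_\Sigma$ by an exit problem in a half-plane, in the spirit of Weinberger [21]. The key estimate, Lemma 4.4, says that in each patch a level curve is a broken line with at most one corner, up to uniform exponential errors. An incident wave is free data, whereas an emitted wave is determined by what happens at the interface (Lemma 5.2). This difference lets the sliding method [3, 5] work although the fronts extend to infinity in both patches.

We do not classify the fronts in the grazing case $c=c_\Sigma=\bar c$. Nor do we treat blocking interfaces, or transition fronts whose shape changes in time.

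## 3 Preliminaries

Equation (1.3) is understood as $(a/d)u_t=\operatorname{div}(a\nabla u)+(a/d)f$. We use the standard Hölder and Harnack estimates and the weak and strong comparison principles. The estimates also apply to $u_y$, which solves the linearized equation. The letters $C,\gamma$ denote positive constants.

A *limit of translates* at points $(t_k,x_k,y_k)$ is a locally uniform limit along a subsequence, where we translate in $t$ and $y$, and in $x$ only if $|x_k|\to\infty$. It solves (1.3), or (2.1) with $K_i$ in the role of $P$.

If a solution stays in $[0,\eta]$, or in $[P-\eta,P]$, on $[t-\varrho,t]\times B_\varrho(X)$, then

$$u(t,X)\le Ce^{-\gamma\varrho},\quad\text{respectively}\quad P(x)-u(t,X)\le Ce^{-\gamma\varrho}.\tag{3.1}$$

This follows from (2.3), by comparison with a combination of $e^{-\beta t}$, $e^{\pm\gamma y_j}$ and $\exp(\pm\gamma\int_0^x1/a)$.

### 3.1 Two comparison lemmas

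**Lemma 3.1.** *Let $v$ be a subsolution and $u$ a supersolution for $t\le0$, both continuous with values in $[0,P]$. If $v\le u$ on the set $\{v\ge\eta,\ u\le P-\eta\}$, then $v\le u$ everywhere.*

*Proof.* Where $v>u$, both functions lie in $[0,\eta]$ or both lie in $[P-\eta,P]$. Hence $(v-u)^+$ is a bounded subsolution of $\partial_t=\mathcal L-\beta$. It is at most $Ce^{-\beta(t+k)}$ for every large $k$, so it vanishes. ∎

**Lemma 3.2.** *Let $Q(x)>0$ be an unstable steady state. There are a bounded box $D\subset\mathbb R^N$ and $\psi\in C(\overline D)$, negative on $\partial D$ and positive somewhere, such that $Q-\delta\psi$ is a supersolution in $D$ for all small $\delta>0$.*

*Proof.* Put $\mathcal A:=\mathcal L+f_u(x,Q)$. Multiplying an unstable eigenfunction by cosines of low frequency in $y$, we get a box $D$ and $\varphi>0$ in $D$, vanishing on $\partial D$, with $\mathcal A\varphi\ge\Lambda\varphi$ and $\Lambda>0$.

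Let $\mathcal L\zeta=-1-2\|f_u(\cdot,Q)\|_\infty$ in $D$, with $\zeta=1$ on $\partial D$. Then $\mathcal A\zeta$ is bounded, and $\mathcal A\zeta\le-1$ near $\partial D$. For small $\varepsilon>0$, the function $\psi:=\varphi-\varepsilon\zeta$ satisfies $\inf_D\mathcal A\psi>0$ and has the required properties. ∎

### 3.2 Invasion

Fix $\eta'\in(0,\eta)$ with $\max\chi_i<K_i-2\eta'$ for $i=1,2$. We say that $u$ is *full* at $(t,X)$ if $u(t,\cdot)\ge P-\eta'$ in $B_R(X)$. The radius $R$ is fixed so large that $u(t,\cdot)$ then lies above a translate of some $\chi_i$ supported in $B_R(X)$ and in patch $i$. When $X$ is far from the layer $\{|x|\le L\}$, this translate can be centered at $X$.

**Lemma 3.3.** *Let $u$ be a supersolution which is full at $(t,X)$.*

1. *Then $u(t',\cdot)\to P$ locally uniformly as $t'\to\infty$.*
2. *For $0<c'<c_i$ there is $\tau$, independent of $u,t,X$, such that, if $X,X'\in H_i$, then $u$ is full at $(t',X')$ for all $t'\ge t+\tau+|X-X'|/c'$.*

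*Proof.* (1) Let $v$ be the solution whose datum is the translate $\chi$ of $\chi_i$ lying below $u(t,\cdot)$. It increases to the smallest steady state $Q\ge\chi$. By the strong maximum principle, a translate of $\chi$ in $y$ which lies below $Q$ lies strictly below it. Hence all such translates lie below $Q$, and minimality gives $Q=Q(x)$.

If $Q$ were unstable, Lemma 3.2 would give $v\le Q-\delta\psi$ in $D$ for all times, for some small $\delta$. This contradicts $v\to Q$. So $Q=P$.

(2) Choose $\tau_1$ so that the solution of (2.1) with datum $\chi_i$ exceeds $K_i-\eta'/2$ in $B_{R+c'\tau_1}$ at time $\tau_1$. By continuous dependence, there is $R_1$ with the following property. If $X\in H_i$ and $|x|\ge R_1$, fullness at $(t,X)$ implies fullness at $(t',X')$ for $|X'-X|\le c'\tau_1$ and $t'\ge t+\tau_1$.

By (1) and compactness, there is also $\tau_2$ such that, for $|x|\le R_1$, it implies fullness at $(t',X')$ for $|X'-X|\le R_1$ and $t'\ge t+\tau_2$. Now project $X$ and $X'$ onto $H_i\cap\{|x|\ge R_1\}$. Use the first property along the segment between the projections, and the second one at both ends. ∎

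## 4 The shape of the fronts

### 4.1 Auxiliary problems and the critical speed

**Lemma 4.1.** *For $c,n>0$, equation (2.4) has a unique solution $S_{c,n}$ in $\{0<y<n\}$ equal to $P$ on $\{y=0\}$ and to $0$ on $\{y=n\}$. It is nonincreasing in $y$ and in $c$, nondecreasing in $n$, and continuous in $c$ for the sup norm.*

*Proof.* A solution exists between $0$ and $P$. We extend solutions by $P$ for $y\le0$ and by $0$ for $y\ge n$. Given two solutions $S,S'$, let $\xi^*\in[0,n]$ be the least number such that $S'(x,y-\xi)\ge S(x,y)$ for all $\xi\ge\xi^*$.

Suppose that $\xi^*>0$. On $\{\xi^*\le y\le n\}$, the difference $S'(x,y-\xi^*)-S(x,y)$ is nonnegative, and it is positive on the boundary. The same holds for all limits of translates in $x$. By the strong maximum principle its infimum is positive, so $\xi^*$ can be decreased. Hence $\xi^*=0$, which gives uniqueness and monotonicity in $y$.

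By uniqueness, $S_{c,n}$ lies below every nonnegative supersolution equal to $P$ on $\{y=0\}$. This gives the other monotonicities. Continuity in $c$ follows from uniqueness for (1.3) and (2.1), by taking limits of translates. ∎

Let $Z_c:=\lim_{n\to\infty}S_{c,n}$. It is a supersolution of (2.4) in $\mathbb R^2$, equal to $P$ for $y\le0$. We define

$$c_\Sigma:=\inf\big\{c>\bar c:\ \sup_xZ_c(x,k)<\eta\text{ for some }k\big\}.\tag{4.1}$$

This is finite, because $\min(P,e^{-y}\sup P)$ is a supersolution for large $c$. By (3.1), $Z_c\to0$ as $y\to+\infty$, uniformly in $x$, whenever $c>c_\Sigma$.

For $c>c_\Sigma$, $n$ large and $q\in\mathbb R$, let $U_{n,q}$ be the smallest nonnegative supersolution of (2.4) equal to $P$ on the quadrants

$$\{x\le-n,\ y\le0\}\quad\text{and}\quad\{x\ge n,\ y\le q\}.$$

It is the increasing limit of the evolution problem outside the quadrants with zero initial datum, and it solves (2.4) there. By minimality, it is nonincreasing in $y$ and

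$$
U_{n,q}(x,y)\le U_{n,q+\xi}(x,y)\le U_{n,q}(x,y-\xi)\ \ (\xi\ge0),\qquad U_{n,q}(x,y)\le Z_c(x,y-q^+).\tag{4.2}
$$

Let $U_{n,-\infty}$ be the monotone limit of $U_{n,q}$ as $q\to-\infty$, and $U_{n,+\infty}$ that of $U_{n,q}(x,y+q)$ as $q\to+\infty$. They have only the left, respectively the right, quadrant. We call all the $U_{n,q}$, $q\in[-\infty,+\infty]$, *forced fronts*. By Lemma 3.3(1), they tend to $P$ as $y\to-\infty$.

### 4.2 Bounded width

Fronts, forced fronts and the functions $S_{c,n}$ are called *profiles*. Each profile solves (2.4) in an open set $\Omega$ and is a subsolution in $\Omega+\{0\}\times[0,\infty)$. It is nonincreasing in $y$ and tends to $0$ as $y\to+\infty$.

**Lemma 4.2.** *Let $U_k$ be profiles whose speeds tend to $c>0$. Let $X_k\in\Omega_k$ satisfy $\operatorname{dist}(X_k,\partial\Omega_k)\to\infty$ and $\varepsilon\le U_k(X_k)\le P(x_k)-\varepsilon$ for some $\varepsilon>0$. Then every limit of translates at $X_k$ is a front of speed $c$ of (1.3) or (2.1).*

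*Proof.* The limit is monotone in $y$, so it converges to steady states as $y\to\pm\infty$. It suffices to show that neither of them is unstable.

Suppose that one of them, $Q$, is unstable. By a diagonal argument, $Q$ is itself a limit of translates $V_k$ of the $U_k$, at points whose distance to $\partial\Omega_k$ diverges. Take $D,\psi,\delta$ from Lemma 3.2, with $Q-\delta\psi>0$. If $c_k'$ is the speed of $U_k$, then $V_k(x,y-c_k't)$ is a subsolution in $(-\infty,0]\times D$. It is nondecreasing in $t$ and tends to $0$ as $t\to-\infty$.

For large $k$ we have $V_k<Q-\delta\psi$ on $\partial D$, and this inequality persists for all $t\le0$. By comparison, $V_k\le Q-\delta\psi$ in $D$. This contradicts $V_k\to Q$ at a point where $\psi>0$. ∎

Fronts satisfy $U_y<0$ by the strong maximum principle. So, for fixed $c>0$ and each $\varepsilon>0$, there is $C_\varepsilon$ such that every profile of speed $c$ satisfies

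$$U_y\le-1/C_\varepsilon\quad\text{where }\varepsilon\le U\le P-\varepsilon\text{ and }\operatorname{dist}(X,\partial\Omega)\ge C_\varepsilon.\tag{4.3}$$

Consequently a front of positive speed satisfies (2.5) with its level curve $g$. The function $g$ has bounded oscillation on unit intervals, and it is Lipschitz away from the layer. The same holds, uniformly, for forced fronts at horizontal distance at least $C$ from the quadrants. In particular, Theorem 2.1 applies to all fronts of (2.1) of speed $c>c_i$.

### 4.3 Behavior in each patch

Fix $c>\bar c$. Given a planar wave $\Phi_i^\pm$, let $z$ be the coordinate normal to its level lines, so that the wave is $\Phi_i(z)$. Let $s$ be the tangential coordinate, increasing with $|x|$. The linearized equation reads

$$d_iv_{ss}\pm w_iv_s+\mathcal Mv=0,\qquad \mathcal M:=d_i\partial_z^2+c_i\partial_z+f_i'(\Phi_i(z)).\tag{4.4}$$

Conjugation by $e^{c_iz/2d_i}$ turns $\mathcal M$ into a self-adjoint Schrödinger operator in $L^2(\mathbb R)$ with negative essential spectrum. Its ground state is $e^{c_iz/2d_i}\Phi_i'$, with eigenvalue $0$, so it has a spectral gap.

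**Lemma 4.3.** *A solution of (4.4) in $\mathbb R^2$ with at most linear growth is a multiple of $\Phi_i'(z)$.*

*Proof.* For large $z$ the potential is uniformly negative, and $(M^2+s^2)^{1/2}e^{-c_iz/d_i}$ is a supersolution if $M$ is large. By the maximum principle, $|v|\le C(1+|s|)e^{-c_iz/d_i}$ for $z\ge0$. Thus $e^{c_iz/2d_i}v(s,\cdot)$ and its derivatives are $O(1+|s|)$ in $L^2(\mathbb R)$.

The component $A(s)$ along the ground state satisfies $d_iA''\pm w_iA'=0$. It is constant, since $w_i\neq0$. The squared norm $J(s)$ of the orthogonal component satisfies $d_iJ''\pm w_iJ'\ge\gamma J$ and grows polynomially. Hence $J=0$. ∎

Let $U$ be a front or a forced front of speed $c$. In patch $i$ we use the variable $r=|x|$. Put $\ell:=n$ if that patch contains a quadrant, and $\ell:=\infty$ otherwise. For $r\le\ell-C$, define

$$E^\pm(r):=\sup_{|r'-r|\le1,\ y\in\mathbb R}\big|U(r',y)-\Phi_i^\pm(r'-r,\,y-g(r))\big|.$$

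Since $\Phi_i'(0)\neq0$ and $g$ has bounded oscillation,

$$|g(r')-g(r)\mp m_i(r'-r)|\le CE^\pm(r)\quad\text{for }|r'-r|\le1.\tag{4.5}$$

**Lemma 4.4.** *There are $C,\gamma>0$ independent of $U$, and a number $r_i\in[0,\ell]$, such that for $r\le\ell-C$,*

$$E^-(r)\le Ce^{-\gamma\min(r,\,r_i-r)}\ \text{ if }r\le r_i,\qquad E^+(r)\le Ce^{-\gamma\min(r-r_i,\,\ell-r)}\ \text{ if }r\ge r_i.$$

*In particular,*

$$g(r)=g(0)+m_ir-2m_i\min(r,r_i)+O(1).\tag{4.6}$$

*Proof. Step 1: improvement of flatness.* We claim that there are $\varepsilon_1,R_1>0$ such that, if $[r-R_1,r+R_1]\subset(L+1,\ell-C)$ and

$$\varepsilon:=\sup_{|r'-r|\le R_1}E^\pm(r')\le\varepsilon_1,$$

then $E^\pm(r)\le\varepsilon/2$.

Otherwise, take counterexamples with $R_1\to\infty$ and $\varepsilon\to0$. Move $(r,g(r))$ to the origin and set $v:=(U-\Phi_i^\pm)/\varepsilon$. Then $v(0,0)=0$. By (4.5), $|v(r',y)|\le C(1+|r'|)$ for $|r'|\le R_1$. Moreover, $|v|>1/2$ at some point $(r',y')$ with $|r'|\le1$.

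If $y'$ stays bounded, a subsequence converges to a nonzero solution of (4.4) which has at most linear growth and vanishes at the origin. This contradicts Lemma 4.3.

If $|y'|\to\infty$, translate by $y'$. The limit is a nonzero solution, with at most linear growth, of $d_i\Delta v+cv_y=\mu v$, where $\mu=-f_i'(0)$ or $\mu=-f_i'(K_i)$. Since $\mu>0$, this contradicts the maximum principle.

We decrease $\varepsilon_1$ so that $E^+$ and $E^-$ cannot both be at most $\varepsilon_1$ at the same point.

*Step 2: there is at most one corner.* There is $\lambda>0$ such that each of the three solutions in Theorem 2.1 has the following property:

$$E^-(r)>\varepsilon_1/2\ \Longrightarrow\ E^+\le\varepsilon_1/2\ \text{ on }[r+\lambda,\infty).$$

When $r\to\infty$ and $\ell-r\to\infty$, every limit of translates of $U$ at $(r,g(r))$ is one of these solutions, by Lemma 4.2. The convergence is uniform in $y$, by monotonicity. Hence there is $R_2$ such that, for $R_2\le r\le\ell-R_2$,

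$$E^-(r)>\varepsilon_1\ \Longrightarrow\ E^+\le\varepsilon_1\ \text{ on }[r+\lambda,r+2\lambda].$$

On that last interval $E^->\varepsilon_1$, so the implication can be iterated.

Let $r_i$ be the infimum of the $r\in[R_2,\ell-R_2]$ with $E^-(r)>\varepsilon_1$, or $r_i:=\ell$ if there is none. Then $E^-\le\varepsilon_1$ on $(R_2,r_i-R_2)$, and $E^+\le\varepsilon_1$ on $(r_i+\lambda,\ell-R_2)$. Iterating Step 1 in these two intervals gives the exponential bounds. Summing (4.5) gives (4.6). ∎

For a front we have $\ell=\infty$. Summing (4.5) again shows that (2.6) holds, with the sign $+$ if $r_i<\infty$ and the sign $-$ if $r_i=\infty$. This proves Theorem 2.5(2).

## 5 Proof of Theorem 2.5

### 5.1 The surface wave

**Lemma 5.1.** *If $c>c_\Sigma$, no front of speed $c$ is emitted in both patches. If $c_\Sigma>\bar c$, there is a front $W$ of speed $c_\Sigma$ which is emitted in both patches.*

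*Proof.* Let $U$ be such a front with speed $c>c'>c_\Sigma$. Its level curve is bounded above by some $b$. The function $Z_{c'}(x,y-b)$ is a supersolution of (2.4), and it equals $P$ wherever $U\ge\eta$. By Lemma 3.1, it lies above $U$. Parabolic comparison then gives

$$U(x,y)\le Z_{c'}(x,y+(c-c')t-b)\to0\quad\text{as }t\to\infty,$$

which is absurd.

Now let $\bar c<c^-<c_\Sigma<c^+$. For all large $k$,

$$\sup_xZ_{c^+}(x,k)<\eta/2,\qquad \sup_xZ_{c^-}(x,k)\ge\eta .$$

By Lemma 4.1, for large $n\ge2k$ there is $c\in(c^-,c^+)$ with $\sup_xS_{c,n}(x,k)=\eta/2$. Choose $x_k$ with $S_{c,n}(x_k,k)\ge\eta/4$, and let $c^\pm\to c_\Sigma$ and $k\to\infty$.

By Lemma 4.2, a limit of translates at $(x_k,k)$ is a front of speed $c_\Sigma$ whose level curve is bounded above. By Theorem 2.1, it is not a front of (2.1). So it is a front of (1.3), and it cannot be incident in either patch. ∎

### 5.2 Comparison and uniqueness

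**Lemma 5.2.** *Let $U\le\tilde U$ be distinct fronts of the same speed $c>\bar c$, both emitted in patch $i$. Then their level curves have different asymptotes in that patch.*

*Proof.* Otherwise $v:=\tilde U-U$ is positive and $O(e^{-\gamma|x|})$ in patch $i$. In the coordinates of the common asymptote,

$$d_iv_{ss}-w_iv_s+\mathcal Mv+o(1)v=0\quad\text{as }s\to+\infty,\text{ for bounded }z.$$

Let $(\Lambda_\varrho,\varphi_\varrho)$ be the principal Dirichlet eigenpair of $\mathcal M$ on $(-\varrho,\varrho)$. Then $\Lambda_\varrho<0$, and $\Lambda_\varrho\to0$ as $\varrho\to\infty$. Given $\varepsilon>0$, choose $\varrho$ with $w_i\varepsilon+\Lambda_\varrho>0$.

If $s_0$ is large, $e^{-\varepsilon s}\varphi_\varrho(z)$ is a subsolution in the half-strip $\{s>s_0,\ |z|<\varrho\}$. The function $\varphi_{\varrho+1}(z)$ is a supersolution there, bounded away from zero. So the maximum principle holds in the half-strip for functions that vanish at infinity. It gives $v\ge\delta e^{-\varepsilon s}\varphi_\varrho$ for some $\delta>0$. For small $\varepsilon$, this contradicts the decay of $v$. ∎

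**Proposition 5.3.** *Let $U,\tilde U$ be fronts of the same speed $c>\bar c$, with $b_i(U)\le b_i(\tilde U)$ for $i=1,2$. If $U$ is incident in some patch, then $U\le\tilde U$. Otherwise $\tilde U$ is a translate of $U$.*

*Proof.* Put $\tilde U^\xi(x,y):=\tilde U(x,y-\xi)$. The level curves satisfy $\tilde g\ge g-C$. By (2.5) and Lemma 3.1, $\tilde U^\xi\ge U$ for large $\xi$. Let $\xi^*\in\mathbb R$ be the least such $\xi$. We claim that

$$\tilde U^{\xi^*}\equiv U,\quad\text{or}\quad b_i(U)=b_i(\tilde U)+\xi^*>-\infty\ \text{ for some }i.\tag{5.1}$$

Suppose not. Then $\tilde U^{\xi^*}>U$, and $\tilde g+\xi^*-g$ has a positive limit, possibly infinite, in each patch. Indeed:

- if both fronts are incident, this is the negation of (5.1);
- if only $\tilde U$ is incident, the limit is $+\infty$;
- if both are emitted, it is Lemma 5.2.

Consider the set $\{U\ge\eta,\ \tilde U^{\xi^*-1}\le P-\eta\}$. It lies at bounded vertical distance from both level curves. By (2.6), $\tilde U^{\xi^*}-U$ has a positive infimum on it. So, for $\xi$ slightly less than $\xi^*$, we have $\tilde U^\xi\ge U$ on this set, and then everywhere by Lemma 3.1. This contradiction proves (5.1).

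If some $b_i(U)$ is finite, either alternative in (5.1) gives $\xi^*\le0$. If neither is finite, only the first alternative is possible. ∎

Together with Lemma 5.1, this proves Theorem 2.5(4). It also shows that the map in Theorem 2.5(3) is injective, preserves the order, and omits $(-\infty,-\infty)$.

### 5.3 Construction of the fronts

Fix $c>c_\Sigma$. For the forced front $U_{n,q}$, put

$$\rho_1:=g(-n/2)-g(0)-m_1n/2,\qquad \rho_2:=g(n/2)-g(0)-m_2n/2.$$

By (4.2) and (4.3), these numbers depend continuously on $q\in[-\infty,+\infty]$. By (4.6),

$$\rho_i=-2m_i\min(r_i,n/2)+O(1).\tag{5.2}$$

Consider a sequence of forced fronts with $n\to\infty$, translated so that $g(0)=0$. By Lemma 4.2, a subsequence converges to a front $U$. By Lemma 4.4 and (4.5), two cases occur in patch $i$, along a further subsequence:

- if $r_i\to\infty$, then $U$ is emitted there;
- if $r_i$ stays bounded, then $U$ is incident there and $b_i(U)=\lim\rho_i$.

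By Lemma 5.1, it follows that $\min(r_1,r_2)\le C$ for all large $n$ and all $q$.

For $q=-\infty$, patch 2 contains no quadrant and $g$ is bounded above by (4.2). So (4.6) forces $r_2=\infty$, and then $r_1\le C$. The limit as $n\to\infty$ is a front with $b_1$ finite and $b_2=-\infty$. Moreover $\rho_1-\rho_2\to+\infty$. In the same way, $q=+\infty$ gives a front with $b_1=-\infty$ and $b_2$ finite, and $\rho_1-\rho_2\to-\infty$.

Given $\delta\in\mathbb R$, we can therefore choose $q$, for each large $n$, so that $\rho_1-\rho_2=\delta$. By (5.2), both $r_1$ and $r_2$ then stay bounded. The limit is a front with $b_1-b_2=\delta$.

A translation in $y$ adds the same constant to $b_1$ and $b_2$. So the map in Theorem 2.5(3) is onto.

Finally, let $c\downarrow c_\Sigma$ in a family of fronts normalized by $g(0)=0$. Lemma 4.2 gives a front of speed $c_\Sigma$, also when $c_\Sigma=\bar c$.

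### 5.4 Spreading along the interface

**Lemma 5.4.** *Let $N\ge2$, let $u$ be a solution which is full at some point, and let $0<c<c_\Sigma$. Then $u$ is full at $(t,0,y)$ for all large $t$ and all $|y|\le ct$.*

*Proof.* If $c_\Sigma=\bar c$, this follows from Lemma 3.3. So assume that $\bar c<c<c_\Sigma$.

*Step 1.* We claim that there is $T\ge1$ with the following property. If an entire solution $v$ is full at $(t,0,y)$ whenever $t\le0$ and $y_1\le ct$, then

$$v(T,\cdot)\ge P-\eta'/2\quad\text{in }B_R(0,cTe_1).\tag{5.3}$$

Choose $c_i'<c_i$ so close to $c_i$ that

$$m_i':=\sqrt{c^2/c_i'^2-1}<\sqrt{c_\Sigma^2/c_i^2-1}.$$

Apply Lemma 3.3(2) along the segment from $(0,y-|x|e_1/m_i')$ to $(x,y)$. It shows that $v$ is full at $(t,x,y)$ whenever

$$t\le0,\qquad (x,y)\in H_i,\qquad y_1+m_i'|x|\le ct-C.$$

The wave $W$ is emitted in both patches, and $c_\Sigma t\le ct$ for $t\le0$. Hence, for some $b$ independent of $v$, this region contains the set where $t\le0$ and $W(x,y_1-c_\Sigma t+b)\ge\eta$. By Lemma 3.1,

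$$v\ge W(x,y_1-c_\Sigma t+b)$$

for $t\le0$, and then for all $t$. Since $c_\Sigma>c$, (5.3) follows for large $T$.

*Step 2.* For $\varrho>0$, Lemma 3.3(1) gives $t_\varrho$ such that $u$ is full at $(t,0,y)$ for $t\ge t_\varrho$ and $|y|\le2\varrho$. We claim that, if $\varrho$ is large, $u$ is full at $(t_\varrho+t,0,y)$ for all $t\ge0$ and $|y|\le\varrho+ct$. This implies the lemma, since $c<c_\Sigma$ is arbitrary.

Suppose that the claim fails for a sequence $\varrho\to\infty$. Choose a failing pair $(t,y)$ with $t$ within $1$ of the infimum of the failing times. Then $|y|>2\varrho$ and $t>\varrho/c$. After a rotation, $y=|y|e_1$.

A limit of translates at $(t_\varrho+t,0,y)$ is an entire solution $v$ which is full at $(t',0,y')$ for $t'\le-1$ and $y_1'\le ct'$. It also satisfies $\inf_{B_R}(v(0,\cdot)-P)\le-\eta'$. This contradicts Step 1, applied to $v(t'-T,x,y'-cTe_1)$. ∎

### 5.5 End of the proof of Theorem 2.5, and proof of Proposition 2.4

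A front of speed $c$ is full at some point. If $c<c_\Sigma$, Lemma 5.4 gives $U(0,(c'-c)t)\ge P(0)-\eta'$ for large $t$, where $\max(c,0)<c'<c_\Sigma$. This is impossible. Together with Section 5.3, part (1) is proved.

An entire solution as in part (5) is full at $(t,x_0,ct-C)$ for all $t$, for some fixed $x_0$. Apply Lemma 5.4, with a speed in $(c,c_\Sigma)$, to the solutions issued from the corresponding translates of $\chi_1$ at times $t\to-\infty$. It shows that $u$ is full at every point of $\{x=0\}$ at all times. Lemma 3.3(2) then shows that $u$ is full everywhere, which contradicts its behavior as $x\to-\infty$. Theorem 2.5 is proved. ∎

*Proof of Proposition 2.4.* Fronts have positive speed, so they satisfy (2.5) by Section 4.2.

Conversely, assume (2.5). We use the sliding argument of [3]. Fix $T\in\mathbb R$ and put $u^\xi(t,x,y):=u(t+T,x,y+cT-\xi)$. By Lemma 3.1, $u^\xi\ge u$ for large $\xi$. Let $\xi^*\ge0$ be the least number such that this holds for all $\xi\ge\xi^*$, and suppose that $\xi^*>0$.

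By Lemma 3.1, there are points at which $\eta\le u\le P-\eta+o(1)$ and $u^{\xi^*}-u\to0$. At these points $y-ct-g(x)$ is bounded. By the strong maximum principle, a limit of translates $v$ satisfies $v^{\xi^*}=v$ for $t\le0$.

Iterating this identity backwards in time keeps the value of $v$ at the contact point, which lies in $[\eta,P-\eta]$, while $y-ct$ tends to $\pm\infty$. This contradicts (2.5). Hence $\xi^*=0$ for every $T$. Taking $\xi=0$ shows that $u=U(x,y-ct)$, and taking $T=0$ shows that $U_y\le0$. ∎

## 6 Proof of Theorem 2.6

### 6.1 The spreading set

By Lemmas 5.4 and 3.3(2), for each $\alpha<1$ and all large $t$, the solution $u$ is full at every point of $\alpha t\,\mathcal W$. The first limit in part (1) now follows from (3.1), with an exponential rate.

For the second one, let $c>c_\Sigma$ and let $U$ be a front of speed $c$ which is emitted in patch $i$. For each unit vector $e\in\mathbb R^{N-1}$, a translate of $U(x,y\cdot e-ct)$ lies above $u$. Hence, for every $\varepsilon>0$,

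$$u(t,tX)\to0\quad\text{uniformly in }\{X\in H_i:\ m_i|x|+y\cdot e\ge c+\varepsilon\}.$$

In the quadrant of the variables $(|x|,|y|)$, the line $m_i|x|+|y|=c$ passes through $(0,c)$ and is tangent to the circle of radius $c_i$. As $c>c_\Sigma$, $e$ and $\varepsilon$ vary, the above sets therefore cover $H_i\setminus\mathcal W_i$. Finitely many of them cover $\mathcal K\cap H_i$. This proves part (1).

### 6.2 Convergence to the surface wave

Let $N=2$ and $c:=c_\Sigma>\bar c$. Put $v(t,x,y):=u(t,x,y+ct)$ and

$$\mathcal Nv:=v_t-\mathcal Lv-cv_y-f(x,v).$$

By comparison, $v\le W(x,y+b_0)$ for some $b_0$. For a lower bound, we bend the two arms of $W$ backwards, far from the tip.

*Step 1: an approximate subsolution.* In patch $i$, let $s:=(|x|-m_iy)c_i/c$ be the tangential coordinate of the emitted wave. By (2.6), (3.1) and local estimates, there is $\gamma_1>0$ such that, for $|x|\ge L+1$,

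$$|\nabla W_y|\le C|W_y|,\qquad |\partial_sW_y|\le Ce^{-\gamma_1|X|}.$$

The first inequality is the gradient estimate for the positive solution $-W_y$ of the linearized equation. Also $|W_y|\le Ce^{-\gamma_1|X|}$ for $|x|\le L+2$.

Let $\kappa(s):=(\varepsilon/\gamma)\log(1+e^{\gamma s})$, with $\varepsilon$ and $\gamma<\gamma_1/2$ small. Then $0<\kappa'\le\varepsilon$, $0\le\kappa''\le\gamma\kappa'$, $\kappa\ge\varepsilon s$ and $\kappa+\kappa'\le Ce^{\gamma s}$. Let $\vartheta(x)\in[0,1]$ be smooth, equal to $0$ for $|x|\le L+1$ and to $1$ for $|x|\ge L+2$. For $p\ge0$, set

$$h_p:=\vartheta(x)\kappa(s-p),\qquad \Psi_p(x,y):=W(x,y+h_p(x,y)).$$

Suppose that $p=p(t)$ has a small constant derivative $\nu>0$. For $|x|\ge L+2$,

$$\mathcal N\Psi_p=\big((w_i-\nu)\kappa'-d_i\kappa''\big)W_y-d_i\kappa'^2W_{yy}-2d_i\kappa'\,\partial_sW_y,$$

where the derivatives of $W$ are taken at $(x,y+h_p)$. The sum of the first two terms is nonpositive. The last one is $O(e^{-\gamma p})$, because $h_p\le\varepsilon|X|+C$. For $L+1\le|x|\le L+2$ every term is $O(e^{-\gamma p})$, by the decay of $W_y$. For $|x|\le L+1$ we have $\Psi_p=W$. Hence

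$$\mathcal N\Psi_p\le Ce^{-\gamma p}\quad\text{in }\mathbb R^2.\tag{6.1}$$

Moreover $\Psi_p$ is decreasing in $y$, and it satisfies (4.3) uniformly in $p$.

*Step 2: comparison.* Let $\lambda:=\frac12\min_i(c^2-c_i^2)/c$. In the strip $-\lambda\le y\le0$, the set $\mathcal W-(0,c)$ is given by $y+m_i|x|\le0$. There are $\nu_0,\delta>0$ such that, for $t$ large, $p\le\nu_0t$ and $b\ge b_0$,

$$\Psi_p(x,y+b)-v(t,x,y)\le Ce^{-\delta t}\quad\text{on the line }y=-\lambda t.\tag{6.2}$$

Indeed, on this line $h_p\ge2\varepsilon't$ for $|x|\ge L+2$, with a small $\varepsilon'>0$. Where $y+m_i|x|\ge-\varepsilon't$, the first term in (6.2) is therefore exponentially small. Elsewhere $P-v$ is exponentially small, by Section 6.1.

Fix a small $\nu\le\nu_0$ with $\gamma\nu\le\min(\delta,\beta)/2$. Let $\varepsilon_1>0$ be small, and put

$$p(t):=p_0+\nu(t-t_0),\qquad E(t):=\varepsilon_1e^{-\gamma\nu(t-t_0)}.$$

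As in [8], it follows from (6.1), (2.3) and (4.3) that

$$\underline v:=\Psi_{p(t)}\big(x,\,y+b+A(\varepsilon_1-E(t))\big)-E(t)$$

is a subsolution where it is positive. Here $A$ is a large fixed constant, and $p_0$ is large depending on $\varepsilon_1$. By (6.2), if $t_0$ is large depending on $\varepsilon_1$ and $p_0$, then for every $b\ge b_0$,

$$v(t_0)\ge\underline v(t_0)\text{ in }\{y\ge-\lambda t_0\}\ \Longrightarrow\ v(t)\ge\underline v(t)\text{ in }\{y\ge-\lambda t\}\text{ for all }t\ge t_0.\tag{6.3}$$

*Step 3: conclusion.* If $b$ is large, then $\underline v(t_0)\le0$ in $\{y\ge-\lambda t_0\}$. So (6.3) gives $b'$ such that

$$v(t)\ge\Psi_{p(t)}(x,y+b')-o(1)\quad\text{in }\{y\ge-\lambda t\},\text{ as }t\to\infty.\tag{6.4}$$

Every limit of time translates of $v$ thus lies between two translates of $W$. By Proposition 2.4 and Theorem 2.5(4), it equals $W(x,y+b_*)$ for some $b_*\ge b_0$.

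Let $v(t_k)\to W(x,y+b_*)$, and fix a new pair $\varepsilon_1,p_0$ as in Step 2. We claim that, for large $k$,

$$v(t_k)\ge\Psi_{p_0}(x,y+b_*)-\varepsilon_1\quad\text{in }\{y\ge-\lambda t_k\}.$$

On bounded sets this holds because $\Psi_{p_0}\le W$. Along sequences with $|X|\to\infty$ and $k\to\infty$, there are three cases:

- if $s$ is bounded above, then $y\to+\infty$ and $\Psi_{p_0}\to0$;
- if $|x|\le L+2$ and $y\to-\infty$, the right-hand side of (6.4) tends to $P$;
- if $|x|\ge L+2$ and $s\to+\infty$, then $h_{p_0}(x,y+b_*)-h_{p(t_k)}(x,y+b')\to+\infty$, with $p(t_k)$ as in (6.4), and (6.4) gives the inequality.

So (6.3) applies with $t_0=t_k$ and $b=b_*$. Any other limit $W(x,y+b_{**})$ then satisfies $b_{**}\le b_*+A\varepsilon_1$. Letting $\varepsilon_1\to0$ and exchanging the roles, we get $b_{**}=b_*$. Theorem 2.6 is proved. ∎

## 7 The sharp interface

### 7.1 Proof of Proposition 2.2

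This proof does not use the previous sections. If $K_1=K_2$, take $P\equiv K_1$. Otherwise, a monotone steady state with limits $K_1,K_2$ corresponds to a value $v=P(0)$ between them such that

$$\alpha_1\big(F_1(K_1)-F_1(v)\big)=\alpha_2\big(F_2(K_2)-F_2(v)\big).$$

On that interval one side increases from $0$ and the other decreases to $0$. So $P$ exists and is unique, and $\sup_xf_u(x,P(x))<0$.

Let $Q$ be another steady state with $0<Q\le P$. If $Q$ is constant, then $Q=\theta_1=\theta_2$, which is unstable.

Suppose that $Q'$ never vanishes. Then $Q$ is strictly monotone. Its limit in patch $i$ is $0$ or $K_i$, because $\theta_i$ is a center. Since $Q\ne P$, it connects some $K_i$ to $0$. The first integrals in both patches then give equality in (2.2) at $v=Q(0)<\min(K_1,K_2)$, which is excluded.

In the remaining case, $Q'$ vanishes at a point of a closed patch in which $Q$ is not constant. Beyond that point, $Q$ is periodic or tends exponentially to $0$. Restrict $Q'$ to an interval between two zeros, or to that half-line, and extend it by $0$. This gives a nonzero $H^1$ function which annihilates the form

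$$\varphi\mapsto\int a\varphi'^2-(a/d)f_u(x,Q)\varphi^2$$

but does not solve the linearized equation. So the form takes negative values, and $Q$ is unstable. ∎

### 7.2 Proof of Theorem 2.7

(1) We use a weighted energy, as in [8, 17]. Suppose that $d_1=d_2=d$ and $c:=c_\Sigma>\bar c$. By (2.6), $\int W(x,y)^2dx\le C(1+|y|)$. Also $W(x,y_0)\le Ce^{-\gamma|x|}$ on a line above which $W\le\eta$. By (2.3) and the maximum principle, $W\le Ce^{-cy/d-\gamma|x|}$ for $y\ge y_0$, if $\gamma$ is small.

These bounds and local estimates allow us to test (2.4) against $ae^{cy/d}W_y$. With $F(x,\cdot):=F_i$ in patch $i$, we obtain

$$\iint a\,e^{cy/d}\Big(\frac d2|\nabla W|^2-F(x,W)\Big)\,dx\,dy=0.\tag{7.1}$$

Define $\omega_i$ by $\omega_i(\Phi_i)=-\Phi_i'$ on $(0,K_i)$ and by $\omega_i=0$ elsewhere. Put $G_i(v):=\int_0^v\omega_i$. The equation for $\Phi_i$ gives $F_i\le c_iG_i-\frac d2\omega_i^2$ on $[0,\infty)$. In patch $i$, therefore,

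$$\frac d2W_y^2-F_i(W)\ge-d\,\partial_y\big(G_i(W)\big)-c_iG_i(W).$$

The integral of the right-hand side against $e^{cy/d}dy$ is $(c-c_i)\int e^{cy/d}G_i(W)\,dy>0$. This contradicts (7.1).

(2) We use the KPP mechanism of [7], in which one patch supplies growth and the other one diffusion. For $D>1$ and small $\delta>0$, let

$$f^\delta(u):=u(1-u)\frac{u-\delta}{u+\delta},\qquad (d_1,f_1):=(D,\,f^\delta/D),\qquad (d_2,f_2):=(1/D,\,Df^\delta).$$

Then (1.2) holds. Condition (2.2) also holds for small $\delta$, because $\int_0^vf^\delta\ge-\delta^2$ on $[0,1]$ and $\int_0^1f^\delta\to1/6$. By scaling, $c_1=c_2$, and $c_1\le2$ since $f^\delta(u)\le u$ on $[0,1]$. It suffices to prove that

$$\liminf_{\delta\to0}c_\Sigma\ge D+1/D.$$

Let $0<c<D+1/D$. Let $\mu(x)$ equal $\mu_1:=1/D$ in patch 1 and $\mu_2:=D$ in patch 2. The principal Dirichlet eigenvalues of $\mathcal A:=\mathcal L+c\partial_y+\mu(x)$ on expanding discs increase to some $\Lambda$.

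By the Harnack inequality, the positive solutions of $\mathcal A\varphi=\Lambda\varphi$ in $\mathbb R^2$ with $\varphi(0)=1$ form a nonempty compact convex set. Following Agmon [1], take an extreme point. Its translates in $y$ are bounded by multiples of it, so they are proportional to it. Thus it has the form $e^{-qy}\psi(x)$. Positivity of $\psi$ on each half-line forces $\Lambda\ge d_iq^2-cq+\mu_i$ for $i=1,2$. Averaging,

$$\Lambda\ge\tfrac12(D+1/D)(q^2+1)-cq>0.$$

So the principal eigenfunction $\varphi$ on some disc has a positive eigenvalue. For small $\varepsilon$, the function $\varepsilon\varphi(x,y-ct)$, extended by $0$, is a subsolution for the reaction $\mu(x)u(1-u)$. At time $1$, the solution with datum $\varepsilon\varphi$ lies strictly above $\varepsilon\varphi(x,y-c)$ on the closed translated disc.

Since $f^\delta\to u(1-u)$ uniformly on $[0,1]$, the same is true for the bistable reactions when $\delta$ is small. By iteration, the corresponding solution satisfies $u(k,0,ck)\ge\varepsilon\varphi(0)>0$ for all $k\in\mathbb N$. It also lies below a translate of $Z_{c'}(x,y-c't)$ for every $c'>c_\Sigma$. Hence $c\le c_\Sigma$, and Theorem 2.7 is proved. ∎

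## References

1. S. Agmon, On positive solutions of elliptic equations with periodic coefficients in $\mathbb R^n$, spectral results and extensions to elliptic operators on Riemannian manifolds, in *Differential Equations* (Birmingham, 1983), North-Holland, 1984.
2. D. G. Aronson, H. F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, *Adv. Math.* 30 (1978).
3. H. Berestycki, F. Hamel, Generalized transition waves and their properties, *Comm. Pure Appl. Math.* 65 (2012).
4. H. Berestycki, G. Nadin, Asymptotic spreading for general heterogeneous Fisher-KPP type equations, *Mem. Amer. Math. Soc.* 280 (2022).
5. H. Berestycki, L. Nirenberg, Travelling fronts in cylinders, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 9 (1992).
6. H. Berestycki, J.-M. Roquejoffre, L. Rossi, The shape of expansion induced by a line with fast diffusion in Fisher-KPP equations, *Comm. Math. Phys.* 343 (2016).
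7. H. Berestycki, L. Rossi, A. Tellini, Coupled reaction-diffusion equations on adjacent domains, arXiv:1903.11717.
8. P. C. Fife, J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, *Arch. Ration. Mech. Anal.* 65 (1977).
9. Q. Griette, F. Hamel, M. Zhang, M. Zhao, Propagation phenomena in KPP-bistable periodic patchy environments, arXiv:2608.17474.
10. H. Guo, W.-T. Li, R. Liu, Z.-C. Wang, Curved fronts of bistable reaction-diffusion equations in spatially periodic media, *Arch. Ration. Mech. Anal.* 242 (2021).
11. H. Guo, K. Wang, M. Zhou, The Hamel–Nadirashvili conjecture for the Fisher–KPP equation, arXiv:2610.27896.
12. F. Hamel, F. Lutscher, M. Zhang, Propagation and blocking in a two-patch reaction-diffusion model, *J. Math. Pures Appl.* 168 (2022).
13. F. Hamel, R. Monneau, J.-M. Roquejoffre, Existence and qualitative properties of multidimensional conical bistable fronts, *Discrete Contin. Dyn. Syst.* 13 (2005).
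14. F. Hamel, R. Monneau, J.-M. Roquejoffre, Asymptotic properties and classification of bistable fronts with Lipschitz level sets, *Discrete Contin. Dyn. Syst.* 14 (2006).
15. F. Hamel, M. Zhang, KPP transition fronts in a one-dimensional two-patch habitat, arXiv:2307.13307.
16. S. Jimbo, Y. Morita, Entire solutions to reaction-diffusion equations in multiple half-lines with a junction, *J. Differential Equations* 267 (2019).
17. M. Lucia, C. B. Muratov, M. Novaga, Linear vs. nonlinear selection for the propagation speed of the solutions of scalar reaction-diffusion equations invading an unstable equilibrium, *Comm. Pure Appl. Math.* 57 (2004).
18. G. A. Maciel, F. Lutscher, How individual movement response to habitat edges affects population persistence and spatial spread, *Amer. Nat.* 182 (2013).
19. H. Ninomiya, M. Taniguchi, Existence and global stability of traveling curved fronts in the Allen-Cahn equations, *J. Differential Equations* 213 (2005).
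20. Y. Wang, Directional delays and singular strong-barrier limits for Fisher–KPP propagation across a semipermeable interface, arXiv:2610.21328.
21. H. F. Weinberger, Long-time behavior of a class of biological models, *SIAM J. Math. Anal.* 13 (1982).
22. A. M. Zhabotinsky, M. D. Eager, I. R. Epstein, Refraction and reflection of chemical waves, *Phys. Rev. Lett.* 71 (1993).
23. A. Zlatoš, Existence and non-existence of transition fronts for bistable and ignition reactions, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 34 (2017).
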